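\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,caption}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\E}{\mathfrak{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spa}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]

\title{Generalized complex structures of type 1 on four dimensional Lie groups:
a short proof of the classification}
\author{Claude}
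\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without computer algebra, of the Boucetta--Mansouri
classification of left invariant generalized complex structures of type 1 in
dimension four. The action of the symplectic subalgebra on the transverse
complex line reduces every structure to one of nine families of models. We also
decide when two models are equivalent. It turns out that, for equivalence under
automorphisms and $B$-transformations, two structures on non abelian Lie
algebras must be added to the original list.
\end{abstract}

\section{Introduction}

Complex and symplectic structures are the two extreme cases of the generalized
complex structures of Hitchin \cite{H} and Gualtieri \cite{Ga}. Left invariant
examples have been studied on nilpotent groups \cite{CG}, on semisimple groups
\cite{AD} and, recently, on almost abelian groups \cite{AA}. In dimension four
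the only intermediate type is 1. De Andr\'es, Barberis, Dotti and Fern\'andez
\cite{ABDF} studied which solvable groups carry such a structure, and Boucetta
and Mansouri \cite[Theorem 3.1]{BM} classified the structures themselves.

Our aim is to prove this classification by an argument that can be checked by
hand. The proof in \cite{BM}, the only one we know, solves fourteen quadratic
equations in sixteen structure constants and identifies the solutions through
more than fifty changes of basis. It then reduces the resulting structures with
Maple, one Lie algebra at a time, using tables of automorphisms and 2-cocycles.
We normalize the bracket and the structure together, before the Lie algebra is
given a name. We need neither those tables nor the classification of four
dimensional Lie algebras. The K\"ahler structures and cohomologies also treated
in \cite{BM} are not discussed here.

For a simply connected group the problem depends only on the Lie algebra $\G$
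(see \cite{ABDF}). Equip $\G\oplus\G^*$ with the bracket and the metric
\[
[X+\xi,Y+\eta]=[X,Y]-\eta\circ\mathrm{ad}_X+\xi\circ\mathrm{ad}_Y,\qquad
\langle X+\xi,Y+\eta\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big).
\]
A \emph{generalized complex structure} on $\G$ is a skew-symmetric endomorphism
\[
K=\begin{pmatrix}J&R\\ \sigma&-J^*\end{pmatrix}
\]
of $\G\oplus\G^*$, with $K^2=-\Id$, whose $i$-eigenspace $L$ is a subalgebra. Its
\emph{type} is $\frac12\dim(\G^*\cap K\G^*)$. Its \emph{pure spinor} is the
complex form $\rho$, defined up to a scalar, whose annihilator for the action
$(X+\xi).\rho=i_X\rho+\xi\wedge\rho$ is $L$. As in \cite{BM}, two structures are
\emph{equivalent} if one is carried to the other by Lie algebra isomorphisms and
$B$-transformations $X+\xi\mapsto X+\xi+i_XB$, where $B\in\wedge^2\G^*$ is real
and closed.

The results are the following.
\begin{enumerate}
\item A structure of type 1 in dimension four determines a two dimensional
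symplectic subalgebra $\h$. There are four families of models in which $\h$ is
an ideal and five in which it is not (Theorems \ref{ideal} and \ref{nonideal}).
The first case comes down to two elements of $\mathfrak{sl}(2,\R)$ or to a direct
sum. In the second, $(\G,\h)$ is a symmetric pair, with a single exception.
\item Tables \ref{tI} and \ref{tN} contain exactly one representative of each
equivalence class (Theorem \ref{main}).
\item This recovers \cite[Theorem 3.1]{BM} with a necessary amendment (Corollary
\ref{compare}). Besides the abelian Lie algebra, the tables of \cite{BM} omit one
class on $A_{4,3}$ and one on $A_{4,9}^1$. Each differs from a listed structure
by the sign of $(R,\sigma)$.
\end{enumerate}

We start from the description of $L$ by a subalgebra and a closed 2-form. It is
due to Gualtieri \cite{Ga}, and was adapted to Lie groups by Milburn \cite{Mi}
and by Alekseevsky and David \cite[Section 3]{AD}, who also separate the mixed
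part of the form as we do. The underlying picture, symplectic leaves with a
transverse complex structure, is that of \cite{Ba,CN}. The subalgebra $\h$, the
complex linearity of its action and the trace condition used below appear in
\cite[Proposition 2.1]{BM}; we prove them again. Sorting homogeneous spaces by
their isotropy representation is a classical method.

\paragraph{Organization of the paper} The reduction to the models occupies
Section \ref{s2}. In Section \ref{s3} we compare the models and deduce the
classification. The tables are gathered in Section \ref{s4}.

\paragraph{Notations} We keep the conventions of \cite{BM}. The dual of a basis
$(e_j)$ is $(e^j)$, and $e^{pq}=e^p\wedge e^q$. The matrix units are denoted by
$E_{pq}$, so that $E_{pq}e_q=e_p$. We put $e^{pq}_\#(X)=i_Xe^{pq}$ and
$e_{pq}^\#(\xi)=i_\xi(e_p\wedge e_q)$. On 1-forms and 2-forms,
$\dd\xi(X,Y)=-\xi([X,Y])$ and
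$\dd B(X_1,X_2,X_3)=-\sum_{\rm cyc}B([X_1,X_2],X_3)$. Throughout, $\G$ is a real
Lie algebra of dimension four, brackets that are not listed vanish, and
\[
\la\in\R,\qquad k\in\R^*,\qquad s,s'\in\{1,-1\},\qquad \de\in\{0,1\},\qquad
H=E_{11}-E_{22},\qquad Q=E_{12}-E_{21}.
\]

\section{Preliminaries}\label{s2}

We first replace $K$ by a 2-form on a three dimensional complex Lie algebra. This
step is known \cite{Ga,AD}, and we include its proof for completeness.

\begin{pr}\label{pairs}
The formula
\begin{equation}\label{L}
L=\{X+\xi\in\E\oplus\G_\C^*\;:\;\xi_{|\E}=-i_X\ep\}
\end{equation}
gives a bijection between generalized complex structures of type 1 on $\G$ and
pairs $(\E,\ep)$ such that
\begin{enumerate}
\item[$(i)$] $\E=\ker\theta$ is a subalgebra of $\G_\C$, where
$\theta\in\G_\C^*$ and $\theta\wedge\bar\theta\neq0$;
\item[$(ii)$] $\ep$ is a closed 2-form on $\E$;
\item[$(iii)$] on the plane $\h=\E\cap\G$, the imaginary part $\omega$ of $\ep$
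is nonzero.
\end{enumerate}
Two structures are equivalent if and only if $T\E=\E'$ and
$T^*\ep'=\ep+B_{|\E}$ for some Lie algebra isomorphism $T:\G\to\G'$ and some
closed real 2-form $B$ on $\G$.
\end{pr}

\begin{proof}
To give $K$ is to give a maximal isotropic complex subalgebra $L$ with no nonzero
real element. Let $L$ be maximal isotropic and let $\E$ be its projection to
$\G_\C$. Since $L=L^\perp$, the space $L\cap\G_\C^*$ is the annihilator $\E^0$.
Hence $L$ has the form \eqref{L} for a unique skew form $\ep$; conversely
\eqref{L} is always maximal isotropic. If $L$ is a subalgebra, so is $\E$. If
$\E$ is a subalgebra and $l_j=X_j+\xi_j\in L$, then
\[
2\langle[l_1,l_2],l_3\rangle=\sum_{\rm cyc}\xi_1([X_2,X_3])=-\dd\ep(X_1,X_2,X_3),
\]
so $L$ is a subalgebra exactly when $\dd\ep=0$. The complexification of
$\G^*\cap K\G^*$ is $\E^0\oplus\bar\E^0$, so type 1 means that $\E$ is a
hyperplane $\ker\theta$.

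The condition $\theta\wedge\bar\theta\ne0$ says that $L$ contains no nonzero real
covector. The restriction $\G^*\to\E^*$ is then injective and, by a dimension
count, its image consists of the forms that are real on $\h$. Thus $X\in\h$ is
the projection of a real element of $L$ exactly when $i_X\omega=0$, which gives
$(iii)$. Finally, an isomorphism transports the pair, and a $B$-transformation
subtracts $B_{|\E}$ from $\ep$.
\end{proof}

From now on we specify $\ep$ by any extension to $\G_\C$. The triple and the
spinor are recovered as follows.

\begin{pr}\label{triple}
The pure spinor of $(\ker\theta,\ep)$ is $\rho=\theta+\ep\wedge\theta$. If
$\theta=f^m+isf^n$ and $\ep=k^{-1}(\la-i)f^{pq}$ in a basis $(f_p,f_q,f_m,f_n)$,
then
\[
J=\la(E_{pp}+E_{qq})+s(E_{mn}-E_{nm}),\qquad R=-kf_{pq}^\#,\qquad
\sigma=-k^{-1}(1+\la^2)f^{pq}_\#.
\]
\end{pr}

\begin{proof}
We have $\rho=\exp(\ep)\wedge\theta$. For $X+\xi\in L$, the form $i_X\ep+\xi$ is
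a multiple of $\theta$, so $(X+\xi).\rho=(i_X\ep+\xi)\wedge\rho=0$. With
$z=k^{-1}(\la-i)$, the space $L$ is spanned by $f_p-zf^q$, $f_q+zf^p$,
$f_m+isf_n$ and $\theta$, and the stated triple multiplies each of them by $i$.
\end{proof}

The form $\theta$ makes $\G/\h$ a complex line, whose scalar multiplication we
write $\mu\cdot x$. Call a basis of $\G$ \emph{adapted} if
\[
e_1,e_2\in\h,\qquad\omega(e_1,e_2)=-1,\qquad e_4\equiv i\cdot e_3\pmod\h .
\]
We may then take $\theta=e^3+ie^4$, and $\E$ has the basis $e_1$, $e_2$,
$Z=e_3+ie_4$. On $\E$ we have $e^4=ie^3$ and $e^{34}=0$. Hence, in a unique way,
\begin{equation}\label{dec}
\ep=(\la-i)e^{12}+\gamma,\qquad\gamma\in\spa_\R\{e^{13},e^{14},e^{23},e^{24}\}.
\end{equation}
The condition that $\ep$ be closed is the single equation
\begin{equation}\label{closed}
\ep([e_1,e_2],Z)=\ep([e_1,Z],e_2)+\ep(e_1,[e_2,Z]).
\end{equation}
A real term of \eqref{dec} that is closed on all of $\G$ can be removed by a
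$B$-transformation. We say that we \emph{drop} it.

\begin{theo}\label{ideal}
If $\h$ is an ideal then, after a $B$-transformation, there is an adapted basis
in which the brackets and $\ep$ are among the following, where $h$ runs over
$\h$.
\begin{description}
\item[$\I_1(\de,M)$:] $[h,e_4]=Mh$, $[e_3,e_4]=\de e_3$, $\ep=-ie^{12}$, with
$M\in\mathfrak{sl}(2,\R)$.
\item[$\I_2(\de,M,\la)$:] $[h,e_4]=Mh$, $[e_3,e_4]=\de e_3+e_2$,
$\ep=(\la-i)e^{12}$, with $(\de,M)$ equal to $(0,0)$, $(0,E_{12})$ or $(1,-H)$.
\item[$\I_3(s)$:] $[h,e_4]=\frac12Hh$, $[e_2,e_3]=se_1$, $[e_3,e_4]=e_3$,
$\ep=-ie^{12}$.
\item[$\I_4(\de,c)$:] $[e_1,e_2]=e_2$, $[e_3,e_4]=\de e_3$,
$\ep=-ie^{12}+ce^{13}$, with $c\in\R$, and $c=0$ if $\de=0$.
\end{description}
\end{theo}

\begin{proof}
If $\G/\h$ is not abelian, take the class of $e_3$ in its derived algebra and
multiply $e_3,e_4$ by a suitable real number. In all cases we obtain
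\[
[e_3,e_4]=\de e_3+w,\qquad w\in\h .
\]

\emph{Suppose that $\h$ is not abelian.} We can take $[e_1,e_2]=e_2$, since this
relation survives the rescaling of $e_2$ that gives $\omega(e_1,e_2)=-1$. The
algebra $\h$ has trivial center and only inner derivations, so $\G$ is the direct
sum of $\h$ and its centralizer. Taking $e_3,e_4$ in the centralizer gives $w=0$.
Equation \eqref{closed} reads $\ep(e_2,Z)=0$, so $\gamma=ce^{13}+c'e^{14}$. Since
$e^{12}=-\dd e^2$ and $\dd e^1=\dd e^4=0$, we drop $\la e^{12}+c'e^{14}$. If
$\de=0$ we drop $ce^{13}$ as well. This is $\I_4$.

\emph{Suppose that $\h$ is abelian.} The endomorphisms $Ch=[h,e_3]$ and
$Mh=[h,e_4]$ of $\h$ depend only on the classes of $e_3,e_4$. Equation
\eqref{closed} reads $(\la-i)\tr(C+iM)=0$. Together with the Jacobi identity, it
gives
\[
C,M\in\mathfrak{sl}(\h),\qquad[M,C]=\de C .
\]
If $\de=0$, then $C$ and $M$ commute and so are linearly dependent. In that case
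the class of $e_3$ is still free, and we choose it so that $C=0$. Observe also
that replacing $e_3$ by $e_3+h$ adds $(M-\de)h$ to $w$. There are three cases.
\begin{enumerate}
\item[$(a)$] $C=0$ and $w\in(M-\de)\h$. We make $w=0$ and get the brackets of
$\I_1$.
\item[$(b)$] $C=0$ and $w\notin(M-\de)\h$. Then $\de$ is an eigenvalue of $M$.
If $M=0$, take $e_2=w$. If $\de=1$, move $w$ into $\ker(M-1)$ and take $e_2=w$,
$e_1\in\ker(M+1)$. In both cases scale $e_1$ so that $\omega(e_1,e_2)=-1$.
Otherwise $\de=0$, $M$ is nilpotent and nonzero, and we take $(e_1,e_2)=(Mw,w)$.
Multiplying $e_3,e_4$ by $r\in\R^*$ multiplies $\omega(Mw,w)$ by $r^5$, so this
number can be made $-1$. We get the brackets of $\I_2$.
\item[$(c)$] $C\ne0$ and $\de=1$. Then $1$ is an eigenvalue of $\mathrm{ad}_M$,
so $M$ has eigenvalues $\pm\frac12$. In particular $M-1$ is invertible and we
make $w=0$. Choose $e_1,e_2$ with $M=\frac12H$ and $\omega(e_1,e_2)=-1$. Then $C$
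is a multiple of $E_{12}$, and a change to $(re_1,e_2/r)$ gives $C=sE_{12}$. We
get the brackets of $\I_3$.
\end{enumerate}

We now remove $\gamma$ in the three cases at once. Write $C=\kappa E_{12}$, where
$\kappa=0$ in $(a)$, $(b)$ and $\kappa=s$ in $(c)$. The forms
\[
\gamma_1=e^{14}+2\kappa e^{23},\qquad\gamma_2=e^{24}
\]
are closed on $\G$. Indeed, if $\kappa=0$ then $\ker e^4$ is an abelian ideal,
and in case $(c)$ they equal $-2\dd e^1$ and $2\dd e^2$. On $\E$ they form a
complex basis of $\spa_\C\{e^{13},e^{23}\}$. Since $1$ and $\la-i$ span $\C$ over
$\R$, we can write
\[
\ep=(\la-i)(e^{12}+a_1\gamma_1+a_2\gamma_2)+b_1\gamma_1+b_2\gamma_2,\qquad
a_j,b_j\in\R .
\]
Drop the last two terms, and replace $e_3,e_4$ by
\[
e_3'=e_3+2\kappa a_1e_1,\qquad e_4'=e_4+a_2e_1-a_1e_2 .
\]
The new basis is adapted and has the same brackets. This is clear if $\kappa=0$,
and in case $(c)$ we have $[e_3',e_4']=e_3+\kappa a_1e_1+\kappa a_1e_1=e_3'$. The
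product of its first two dual vectors is
\[
(e^1-2\kappa a_1e^3-a_2e^4)\wedge(e^2+a_1e^4)
=e^{12}+a_1\gamma_1+a_2\gamma_2-2\kappa a_1^2e^{34}.
\]
As $e^{34}$ vanishes on $\E$, we have $\ep=(\la-i)e^{12}$ in the new basis.
Finally, when $w=0$ we have $\dd e^{12}=(\tr C)e^{123}+(\tr M)e^{124}=0$, and we
drop $\la e^{12}$.
\end{proof}

We turn to the case where $\h$ is not an ideal. For $h\in\h$, the map
$x\mapsto[x,h]$ preserves $\E=\ker\theta$. Hence
\[
\theta([x,h])=\chi(h)\,\theta(x)
\]
for a real linear map $\chi:\h\to\C$, which vanishes on $[\h,\h]$. The subalgebra
$\h$ is an ideal if and only if $\chi=0$.

\begin{pr}\label{split}
If $\chi\ne0$, then either $\G=\h\oplus\p$ with $[\p,\h]\subset\p$, or there is an
adapted basis with
\begin{equation}\label{jordan}
[e_1,e_2]=e_1,\qquad[e_3,e_2]=e_3+e_1,\qquad[e_4,e_2]=e_4 .
\end{equation}
\end{pr}

\begin{proof}
Choose $t\in\h$ with $\mu=\chi(t)\ne0$. The derivation $Dx=[x,t]$ is invertible
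on $\G/\h$. If $\h$ is abelian, $D$ kills $\h$ and commutes with the action of
$\h$, so we can take $\p=D\G$.

Otherwise $\ker\chi=[\h,\h]=\R u$, and we scale $t$ so that $Du=u$. Since
$\chi(u)=0$, we have $[u,\G]\subset\h$. In any adapted basis, applying $\theta$
to the Jacobi identity for $u,e_3,e_4$ gives
\[
\chi([u,e_4])=i\chi([u,e_3]).
\]
But $\chi(\h)$ is a real line, so both sides vanish. Thus $\R u$ is an ideal of
$\G$. Being one dimensional, it commutes with $[\G,\G]$, and in particular with
$\n=D\G$.

The space $\n$ has dimension three, contains $u$ and maps onto $\G/\h$. Any
$D$-stable complement of $\R u$ in $\n$ can therefore serve as $\p$. The
eigenvalues of $D$ on $\n$ are $1,\mu,\bar\mu$, so such a complement exists unless
$\mu=1$ and $(D-1)\n=\R u$. In this last case $\n$ is abelian, because $[\n,\n]$
lies in the generalized eigenspace of $D$ for the value $2$, which is zero.
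Choose $e_4\in\n\setminus\R u$ fixed by $D$, and $e_3\in\n$ with
$e_4\equiv i\cdot e_3$. Put $e_2=t$ and $e_1=De_3-e_3\neq0$. Then \eqref{jordan}
holds, and multiplying $e_1,e_3,e_4$ by a common real factor makes the basis
adapted.
\end{proof}

\begin{theo}\label{nonideal}
If $\h$ is not an ideal then, after a $B$-transformation, there is an adapted
basis in which the brackets and $\ep$ are among the following. Here $x$ runs over
$\spa_\R\{e_3,e_4\}$, identified with the complex line $\G/\h$, and $\mu\in\C^*$.
\begin{description}
\item[$\N_1(a,\mu)$:] $[e_1,e_2]=ae_1$, $[x,e_2]=\mu\cdot x$, $\ep=-ie^{12}$, with
$a\in\R$.
\item[$\N_2$:] the brackets \eqref{jordan}, $\ep=-ie^{12}$.
\item[$\N_3(\mu,\la)$:] $[e_1,e_2]=2(\re\mu)e_1$, $[x,e_2]=\mu\cdot x$,
$[e_3,e_4]=e_1$, $\ep=(\la-i)e^{12}$, with $\la=0$ if $\re\mu\neq0$.
\item[$\N_4(s,\la)$:] $[x,e_2]=i\cdot x$, $[e_3,e_4]=se_2$, $\ep=(\la-i)e^{12}$.
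\item[$\N_5(k)$:] $[x,e_1]=x$, $[x,e_2]=ik\cdot x$, $\ep=-ie^{12}$.
\end{description}
\end{theo}

\begin{proof}
In case \eqref{jordan}, equation \eqref{closed} reads $\ep(e_1,Z)=-\ep(e_1,Z)$.
Hence $\la e^{12}+\gamma$ is divisible by $e^2$. It is closed because $\ker e^2$
is an abelian ideal, and dropping it gives $\N_2$.

Otherwise take $e_3,e_4$ in the complement $\p$ of Proposition \ref{split}. Then
$[x,h]=\chi(h)\cdot x$, and by the Jacobi identity $w=[e_3,e_4]$ satisfies
\begin{equation}\label{weight}
[w,h]=2\big(\re\chi(h)\big)\,w,\qquad h\in\h .
\end{equation}
Applying $\theta$ gives $\overline{\chi(h)}\,\theta(w)=0$, so $w\in\h$.
Consequently the map $\tau$ equal to $\Id$ on $\h$ and to $-\Id$ on $\p$ is an
automorphism of $\G$. It preserves $\E$.

In any adapted basis with $e_3,e_4\in\p$, it follows that
$\gamma_{|\E}=\frac12(\ep-\tau^*\ep)$ is closed, that is,
$\dd\gamma(e_1,e_2,e_3+ie_4)=0$. As $\gamma$ is real, $\dd\gamma$ has no component
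along $e^{123}$ or $e^{124}$. It has none along $e^{134}$ or $e^{234}$ either,
because $\tau^*\dd\gamma=-\dd\gamma$. So we can always drop $\gamma$, and it only
remains to choose such a basis.
\begin{enumerate}
\item[$(a)$] $w=0$. Then $e^{12}$ comes from the two dimensional quotient
$\G/\p$, so we drop $\la e^{12}$. If $\chi$ has a kernel, take $e_1$ in it and get
$\N_1$. If $\chi$ is bijective, then $\h$ is abelian. Take $\chi(e_1)=1$ and
$\chi(e_2)\in i\R$, and get $\N_5$.
\item[$(b)$] $w\ne0$ and $\chi(w)=0$. Take $e_1=w$. By \eqref{weight} we get the
brackets of $\N_3$. On $\E$ we have $\dd e^1=-2(\re\mu)e^{12}$. If $\re\mu\ne0$,
subtracting a real multiple of $\dd e^1$ makes $\la=0$.
\item[$(c)$] $\chi(w)\ne0$. Applying $\chi$ to \eqref{weight} gives $\re\chi=0$.
Hence $w$ is central in $\h$, and $\h$ is abelian. Scale $e_3,e_4$ so that
$\chi(w)=is$, and take $e_2=sw$, $e_1\in\ker\chi$. This is $\N_4$.\qedhere
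\end{enumerate}
\end{proof}

\section{Classification of the structures of type 1 on four dimensional Lie
algebras}\label{s3}

Two steps remain.
\begin{enumerate}
\item We find the equivalences between the models.
\item We write one model of each class in the usual basis of its Lie algebra.
\end{enumerate}
Completeness of the list uses only the first paragraph of the next proof. The
rest shows that the list has no repetition.

\begin{pr}\label{equiv}
The following models are equivalent, and there is no other equivalence between
distinct models:
\begin{enumerate}
\item $\I_1(\de,M)$ and $\I_1(\de,rP^{-1}MP)$, where $P\in\mathrm{SL}(2,\R)$,
$r\in\R^*$, and $r=1$ if $\de=1$;
\item $\N_1(a,\mu)$ and $\N_1(ba,b\mu)$, where $b\in\R^*$;
\item $\N_3(\mu,\la)$ and $\N_3(b\mu,\la)$, where $b>0$.
\end{enumerate}
\end{pr}

\begin{proof}
These equivalences are given, respectively, by the adapted bases
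\[
(Pe_1,Pe_2,re_3,re_4),\qquad(e_1/b,be_2,e_3,e_4),\qquad
(e_1/b,be_2,e_3/\sqrt b,e_4/\sqrt b).
\]

Conversely, let $(T,B)$ be an equivalence as in Proposition \ref{pairs}. The map
$T$ preserves $\h$, $\omega$ and $\chi$. In the bases of the models it acts on
$\h$ by some $P\in\mathrm{SL}(2,\R)$, and on $\G/\h$ by some $r\in\C^*$.

\emph{The family.} Among the models with $\chi=0$, only $\I_4$ has $\h$ non
abelian. Among the other three, $\G/\h$ acts faithfully on $\h$ only in $\I_3$,
and $\h$ has a complementary subalgebra in $\I_1$ but not in $\I_2$. The map
$\chi$ is bijective only in $\N_5$. When $\chi$ has rank one, $T$ preserves
$\n=\ker\chi+[\G,\h]=\spa\{e_1,e_3,e_4\}$. This space is not a subalgebra in
$\N_4$, and is a Heisenberg algebra in $\N_3$. It is an abelian ideal in $\N_1$
and $\N_2$, on which $\G/\n$ acts semisimply only in $\N_1$.

\emph{The parameters $\de$, $M$, $s$, $c$ of $\I_j$.} The algebra $\G/\h$
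determines $\de$. If $\de=1$, then $T$ preserves its derived line $\R e_3$, so $r$
is real, and the bracket forces $r=1$. If $\de=0$ and $M\ne0$, then $T$ preserves
the kernel $\R e_3$ of the action of $\G/\h$ on $\h$, so $r$ is real. In these
cases $M=rP^{-1}M'P$ and $C=rP^{-1}C'P$. This settles $\I_1$ and separates the
three pairs $(\de,M)$ of $\I_2$. It also separates the signs in $\I_3$, since
$E_{12}$ and $-E_{12}$ are not conjugate under $\mathrm{SL}(2,\R)$. In
$\I_4(1,c)$, the map $T$ preserves the centralizer of $\h$, so $TZ=Z$, and
$Te_1\in e_1+\R e_2$. Hence $c'=c+B(e_1,Z)$. Since
$B(e_1,e_3)=\dd B(e_1,e_3,e_4)=0$, taking real parts gives $c'=c$.

\emph{The parameters $a$, $\mu$, $s$, $k$ of $\N_j$.} In $\N_1$ and $\N_3$, the
matrix $P$ preserves $\ker\chi$. So $Te_1=e_1/b$ and $Te_2\in be_2+\R e_1$, which
gives $\mu=b\mu'$ and, in $\N_1$, $a=ba'$. In $\N_3$ we also have
$Te_1=[Te_3,Te_4]=|r|^2e_1$, so $b>0$. In $\N_4$ the derived algebra is
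$\mathfrak{sl}(2,\R)$ for $s=1$ and $\mathfrak{su}(2)$ for $s=-1$. In $\N_5$ the
number $k$ is the determinant of $\chi:\h\to\R^2$, which $P$ does not change.

\emph{The parameter $\la$.} We have $\la'=\la+B(e_1,e_2)$. In $\I_2$ and $\N_4$,
the equation $\dd B(e_1,e_3,e_4)=0$ reduces to $B(e_1,e_2)=0$. So does
$\dd B(e_2,e_3,e_4)=0$ in $\N_3$ when $\re\mu=0$.
\end{proof}

\begin{theo}\label{main}
Every entry of Tables \ref{tI} and \ref{tN} is a generalized complex structure of
type 1. Every generalized complex structure of type 1 on a four dimensional real
Lie algebra is equivalent to exactly one of them.
\end{theo}

The pure spinor of an entry is $\theta+\ep\wedge\theta$, and its triple is given
by Proposition \ref{triple}. For the last line of Table \ref{tI}, apply that
proposition in the basis $(f_1,f_2,f_2+f_3,f_4)$. In the original basis this gives
\[
J=E_{34}-E_{43}+E_{24},\qquad R=-kf_{12}^\#,\qquad
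\sigma=-k^{-1}(f^{12}_\#-f^{13}_\#).
\]

\begin{proof}
The conjugacy classes of $\mathfrak{sl}(2,\R)$ under $\mathrm{SL}(2,\R)$ are
represented once each by $0$, $sE_{12}$, $tH$ with $t>0$, and $tQ$ with $t\ne0$.
Up to a nonzero real factor they reduce to $0$, $E_{12}$, $H$, $Q$.

Up to a nonzero real factor, a pair $(a,\mu)$ with $\mu$ real is uniquely
$(\al,1)$ with $-1\le\al<1$, or $(1,\al)$ with $-1<\al\le1$, $\al\neq0$. If $\mu$
is not real, it is uniquely $(\al,\be-is)$ with $\al\in\R$, $\be\ge0$, and $s=1$
when $\be=0$; we use $(0,i)$ in place of $(0,-i)$. Up to a positive factor,
$\mu\in\C^*$ is uniquely $s$, $-is$, or $s'(s\al-i)$ with $\al>0$.

By Theorems \ref{ideal} and \ref{nonideal} and Proposition \ref{equiv}, every
structure is therefore equivalent to exactly one model in the first column of the
tables. The third column only permutes and rescales the basis vectors. It turns
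the brackets of the model into those of Table \ref{tA}, and turns $e^3+ie^4$ into
a multiple of the listed $\theta$. It turns the form of the model into the
restriction to $\E$ of the listed $\ep$.

Conversely, all the models satisfy $(i)$ and $(iii)$ of Proposition \ref{pairs},
because $\h$ is a subalgebra acting complex linearly on $\G/\h$ and
$\omega(e_1,e_2)=-1$. Equation \eqref{closed} holds in $\I_1,\I_2,\I_3$ because
$C$ and $M$ are traceless. In the other models each of its three terms vanishes.
\end{proof}

We can now give \cite[Theorem 3.1]{BM} in its original terms.

\begin{co}\label{compare}
A generalized complex structure of type 1 on a non abelian four dimensional Lie
algebra is equivalent to one of those in \cite[Tables 3 and 4]{BM}, or to one of
\[
A_{4,3}:\ (E_{14}-E_{41},\,f_{23}^\#,\,f^{23}_\#),\qquad
A_{4,9}^1:\ (E_{23}-E_{32},\,f_{14}^\#,\,f^{14}_\#).
\]
Neither of these two is equivalent to the structure listed in \cite{BM} on the
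same Lie algebra. If the rescalings $(J,R,\sigma)\mapsto(J,tR,t^{-1}\sigma)$,
$t\in\R^*$, are also allowed, the two exceptions disappear.
\end{co}

\begin{proof}
The displayed triples are the entries for $A_{4,3}$ and $A_{4,9}^1$ with $s=-1$.
The triple of every other non abelian entry occurs in \cite[Tables 3 and 4]{BM},
after the automorphism $f_1\mapsto sf_1$ in the case of $A_{4,6}^{-2\be,\be}$. On
$A_{4,3}$ and $A_{4,9}^1$ those tables contain only $s=1$. The two signs are
inequivalent by Theorem \ref{main}, and the rescaling with $t=-1$ exchanges them.
\end{proof}

Homotheties are mentioned in the outline of the method in \cite[Section 3]{BM},
but they are not part of the equivalence relation defined in that paper. The
corollary covers both readings.

\section{Tables}\label{s4}

\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
Lie algebra & Nonzero brackets\\ \hline
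$4A_1$ & none\\
$A_2\oplus2A_1$ & $[f_1,f_2]=f_2$\\
$2A_2$ & $[f_1,f_2]=f_2$, $[f_3,f_4]=f_4$\\
$A_{3,1}\oplus A_1$ & $[f_2,f_3]=f_1$\\
$A_{3,3}\oplus A_1$ & $[f_1,f_3]=f_1$, $[f_2,f_3]=f_2$\\
$A_{3,4}\oplus A_1$ & $[f_1,f_3]=f_1$, $[f_2,f_3]=-f_2$\\
$A_{3,6}\oplus A_1$ & $[f_1,f_3]=-f_2$, $[f_2,f_3]=f_1$\\
$A_{3,7}^\al\oplus A_1$ & $[f_1,f_3]=\al f_1-f_2$, $[f_2,f_3]=f_1+\al f_2$\\
$A_{3,8}\oplus A_1$ & $[f_1,f_2]=-f_3$, $[f_1,f_3]=-f_2$, $[f_2,f_3]=f_1$\\
$A_{3,9}\oplus A_1$ & $[f_1,f_2]=f_3$, $[f_1,f_3]=-f_2$, $[f_2,f_3]=f_1$\\
$A_{4,1}$ & $[f_2,f_4]=f_1$, $[f_3,f_4]=f_2$\\
$A_{4,2}^\al$ & $[f_1,f_4]=\al f_1$, $[f_2,f_4]=f_2$, $[f_3,f_4]=f_2+f_3$\\
$A_{4,3}$ & $[f_1,f_4]=f_1$, $[f_3,f_4]=f_2$\\
$A_{4,5}^{\al,\be}$ & $[f_1,f_4]=f_1$, $[f_2,f_4]=\al f_2$, $[f_3,f_4]=\be f_3$\\
$A_{4,6}^{\al,\be}$ & $[f_1,f_4]=\al f_1$, $[f_2,f_4]=\be f_2-f_3$,
 $[f_3,f_4]=f_2+\be f_3$\\
$A_{4,9}^\be$ & $[f_2,f_3]=f_1$, $[f_1,f_4]=(1+\be)f_1$, $[f_2,f_4]=f_2$,
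 $[f_3,f_4]=\be f_3$\\
$A_{4,10}$ & $[f_2,f_3]=f_1$, $[f_2,f_4]=-f_3$, $[f_3,f_4]=f_2$\\
$A_{4,11}^\al$ & $[f_2,f_3]=f_1$, $[f_1,f_4]=2\al f_1$, $[f_2,f_4]=\al f_2-f_3$,
 $[f_3,f_4]=f_2+\al f_3$\\
$A_{4,12}$ & $[f_1,f_3]=f_1$, $[f_2,f_3]=f_2$, $[f_1,f_4]=-f_2$, $[f_2,f_4]=f_1$\\
\hline
\end{tabular}
\captionof{table}{The Lie algebras that occur, with the names and bases used in
\cite{BM}.}\label{tA}
\end{center}

\begin{center}\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
Model & Lie algebra & $e_1,e_2,e_3,e_4$ & $\theta$ & $\ep$\\ \hline
$\I_1(0,0)$ & $4A_1$ & $f_1,f_2,f_3,f_4$ & $f^3+if^4$ & $-if^{12}$\\
$\I_1(0,E_{12})$ & $A_{3,1}\oplus A_1$ & $f_1,f_2,-f_4,f_3$ & $f^3+if^4$
 & $-if^{12}$\\
$\I_1(0,H)$ & $A_{3,4}\oplus A_1$ & $f_1,f_2,f_4,f_3$ & $f^3-if^4$ & $-if^{12}$\\
$\I_1(0,Q)$ & $A_{3,6}\oplus A_1$ & $f_1,f_2,f_4,f_3$ & $f^3-if^4$ & $-if^{12}$\\
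$\I_1(1,0)$ & $A_2\oplus2A_1$ & $f_3,f_4,f_2,-f_1$ & $f^1+if^2$ & $-if^{34}$\\
$\I_1(1,sE_{12})$ & $A_{4,3}$ & $sf_2,f_3,f_1,f_4$ & $f^1+if^4$ & $-isf^{23}$\\
$\I_1(1,\al H)$ & $A_{4,5}^{-\al,\al}$, $0<\al\le1$ & $f_3,-f_2,f_1,f_4$
 & $f^1+if^4$ & $-if^{23}$\\
$\I_1(1,H/\be)$ & $A_{4,5}^{-1,\be}$, $0<\be<1$ & $f_1,f_2,f_3/\be,f_4/\be$
 & $f^3+if^4$ & $-if^{12}$\\
$\I_1(1,Q/\al)$ & $A_{4,6}^{\al,0}$, $\al\ne0$ & $f_2,f_3,f_1/\al,f_4/\al$
 & $f^1+if^4$ & $-if^{23}$\\ \hline
$\I_2(0,0,\la)$ & $A_{3,1}\oplus A_1$ & $-f_4,f_1,f_2,f_3$ & $f^2+if^3$
 & $(\la-i)f^{14}$\\
$\I_2(0,E_{12},\la)$ & $A_{4,1}$ & $-f_1,-f_2,-f_3,f_4$ & $f^3-if^4$
 & $(\la-i)f^{12}$\\
$\I_2(1,-H,\la)$ & $A_{4,2}^{-1}$ & $f_1,f_2,f_3,f_4$ & $f^3+if^4$
 & $(\la-i)f^{12}$\\ \hline
$\I_3(s)$ & $A_{4,9}^{-1/2}$ & $f_1,f_3,-sf_2,f_4$ & $f^2-isf^4$
 & $-if^{13}$\\ \hline
$\I_4(0,0)$ & $A_2\oplus2A_1$ & $f_1,f_2,f_3,f_4$ & $f^3+if^4$ & $-if^{12}$\\
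$\I_4(1,0)$ & $2A_2$ & $f_1,f_2,f_4,-f_3$ & $f^3+if^4$ & $-if^{12}$\\
$\I_4(1,1/k)$ & $2A_2$ & $f_1,kf_2,f_4,-f_3$ & $f^3+if^4$
 & $-\frac ik(f^{12}-f^{13})$\\ \hline
\end{tabular}
\captionof{table}{Structures of type 1 for which $\h$ is an ideal
($\la\in\R$, $k\in\R^*$, $s=\pm1$).}\label{tI}
\end{center}

\begin{center}\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
Model & Lie algebra & $e_1,e_2,e_3,e_4$ & $\theta$ & $\ep$\\ \hline
$\N_1(0,1)$ & $A_{3,3}\oplus A_1$ & $-f_4,f_3,f_1,f_2$ & $f^1+if^2$ & $-if^{34}$\\
$\N_1(\al,1)$ & $A_{4,5}^{\al,1}$, $-1\le\al<1$, $\al\ne0$ & $f_2,f_4,f_3,f_1$
 & $f^1-if^3$ & $-if^{24}$\\
$\N_1(1,\al)$ & $A_{4,5}^{\al,\al}$, $-1<\al\le1$, $\al\ne0$ & $f_1,f_4,f_2,f_3$
 & $f^2+if^3$ & $-if^{14}$\\
$\N_1(0,i)$ & $A_{3,6}\oplus A_1$ & $-f_4,f_3,f_1,-f_2$ & $f^1-if^2$
 & $-if^{34}$\\
$\N_1(0,\al-is)$ & $A_{3,7}^\al\oplus A_1$, $\al>0$ & $-f_4,f_3,f_1,sf_2$
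 & $f^1+isf^2$ & $-if^{34}$\\
$\N_1(\al,-i)$ & $A_{4,6}^{\al,0}$, $\al\ne0$ & $f_1,f_4,f_2,f_3$
 & $f^2+if^3$ & $-if^{14}$\\
$\N_1(\al,\be-is)$ & $A_{4,6}^{\al,\be}$, $\al\ne0$, $\be>0$ & $f_1,f_4,f_2,sf_3$
 & $f^2+isf^3$ & $-if^{14}$\\ \hline
$\N_2$ & $A_{4,2}^1$ & $f_2,f_4,f_3,f_1$ & $f^1-if^3$ & $-if^{24}$\\ \hline
$\N_3(s,0)$ & $A_{4,9}^1$ & $f_1,sf_4,f_2,f_3$ & $f^2+if^3$ & $-isf^{14}$\\
$\N_3(-is,\la)$ & $A_{4,10}$ & $f_1,sf_4,f_2,f_3$ & $f^2+if^3$
 & $s(\la-i)f^{14}$\\
$\N_3(s'(s\al-i),0)$ & $A_{4,11}^\al$, $\al>0$ & $sf_1,ss'f_4,f_2,sf_3$
 & $f^2+isf^3$ & $-is'f^{14}$\\ \hline
$\N_4(1,\la)$ & $A_{3,8}\oplus A_1$ & $-f_4,f_3,f_1,-f_2$ & $f^1-if^2$
 & $(\la-i)f^{34}$\\
$\N_4(-1,\la)$ & $A_{3,9}\oplus A_1$ & $-f_4,f_3,f_1,-f_2$ & $f^1-if^2$
 & $(\la-i)f^{34}$\\ \hline
$\N_5(k)$ & $A_{4,12}$ & $f_3,kf_4,f_1,-f_2$ & $f^1-if^2$
 & $-\frac ikf^{34}$\\ \hline
\end{tabular}
\captionof{table}{Structures of type 1 for which $\h$ is not an ideal
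($\la\in\R$, $k\in\R^*$, $s,s'=\pm1$).}\label{tN}
\end{center}

\begin{thebibliography}{99}

\bibitem{AD} D. V. Alekseevsky and L. David, Invariant generalized complex
structures on Lie groups, Proc. London Math. Soc. 105 (2012), 703--729;
arXiv:1009.1123.

\bibitem{AA} M. de Andrade Pinto, L. Campon\^es do Brasil Maia, L. F. Cavenaghi
and P. A. Muniz Martins, On the generalized geometry of almost abelian
solvmanifolds, arXiv:2609.00254.

\bibitem{ABDF} L. C. de Andr\'es, M. L. Barberis, I. Dotti and M. Fern\'andez,
Hermitian structures on cotangent bundles of four dimensional solvable Lie
groups, Osaka J. Math. 44 (2007), 765--793.

\bibitem{Ba} M. Bailey, Symplectic foliations and generalized complex structures,
Canad. J. Math. 66 (2014), 31--56.

\bibitem{BM} M. Boucetta and M. W. Mansouri, Left invariant generalized complex
and K\"ahler structures on simply connected four dimensional Lie groups:
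classification and invariant cohomologies, arXiv:2007.07187 (July 2020). All
numbering and comparisons above refer to this preprint.

\bibitem{CG} G. R. Cavalcanti and M. Gualtieri, Generalized complex structures on
nilmanifolds, J. Symplectic Geom. 2 (2004), 393--410.

\bibitem{CN} H. Chen and X. Nie, Odd type generalized complex structures on
4-manifolds, arXiv:1210.0953.

\bibitem{Ga} M. Gualtieri, Generalized complex geometry, Ann. of Math. (2) 174
(2011), 75--123.

\bibitem{H} N. Hitchin, Generalized Calabi--Yau manifolds, Q. J. Math. 54 (2003),
281--308.

\bibitem{Mi} B. Milburn, Generalized complex and Dirac structures on homogeneous
spaces, arXiv:0712.2627.

\end{thebibliography}
\end{document}
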